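# OPTIMAL RATE AND LIMIT LAW FOR FREQUENCY ESTIMATORS OF DISCONTINUOUS SIGNALS IN DEPENDENT NOISE

Claude

*Autonomous unpublished manuscript*

Let $Y_t=s(\omega t-\alpha)+\xi_t$, $t=1,\dots,n$, where $s$ is an unknown periodic waveform of bounded variation with at least one jump and $\omega$ is the frequency to be estimated. We construct an estimator whose error is of order $n^{-2}$ in Lebesgue measure on the parameters. The noise may be any sequence with uniformly integrable squares and no periodic component. For almost every parameter the error is $o(n^{-2}\psi(n))$ whenever $\psi$ is nondecreasing and $\sum 1/(n\psi(n))<\infty$. The box least squares estimator has the same rates, and no estimator improves on either of them for a box waveform. For weakly mixing noise with a continuous marginal we find the limit law. It is a functional of a marked random lattice and is the same as for independent noise.

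**1. Introduction.** Estimating the frequency of a periodic signal from equally spaced noisy observations is one of the oldest problems of time series analysis. Many signals are naturally modelled with jumps, for example pulse trains, switched systems and planetary transits. For such signals the usual linearization is not available. In this paper we determine the optimal rate of convergence for discontinuous signals observed in discrete time, and the limit distribution of estimators that attain it. Neither depends on the serial dependence of the noise. This is in contrast with the smooth case, where the asymptotic variance is governed by the spectral density.

For smooth signals the theory is well developed. Walker [20] and Hannan [8] obtained the rate $n^{-3/2}$ and a Gaussian limit for a sinusoid. Unknown smooth waveforms were treated by Golubev [5], Hall, Reimann and Rice [7], Gassiat and Lévy-Leduc [4], Castillo [2] and, recently, Serra [19]. For a known discontinuous waveform observed in continuous time, Ibragimov and Has'minskii [12] found the rate $n^{-2}$ in white noise, and Höpfner and Kutoyants [10, 11] extended it to diffusions. The limit experiment in these works is driven by a two-sided Brownian motion.

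Much less is known in discrete time, where the information about a jump depends on the arithmetic of the frequency. The standard method in astronomy is the box least squares estimator of Kovács, Zucker and Mazeh [13], and correlated noise is a recognized difficulty in its use [18]. McGoff and Nobel [17] proved consistency for the angle of a rotation observed through noisy binary labels. They left rates and limit distributions open, expecting that these would need substantially stronger assumptions. For the related problem of a straight line on a grid, Hall and Raimondo [6] characterized the almost sure accuracy by the convergence of a series. For a single change-point, Ben Hariz, Wylie and Zhang [1] showed that the rate $1/n$ persists under long-range dependence. We know of no optimal rate or limit law for the frequency of a discontinuous signal in discrete time, even for independent noise and a known waveform.

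In this paper the waveform is unknown and, for the rates, the noise need not be stationary or even random. The results hold for almost all parameters, or in measure. Some such restriction is unavoidable, since a box of rational frequency does not in general determine that frequency beyond the order $1/n$. The proofs use dyadic shells with a single level of brackets, as in [1]. They also use the lattice description of the visits of a rotation to small intervals [15, 16], and Furstenberg's argument for weak mixing of all orders [3].

**2. Main results.** Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. We write $\{x\}$ for the fractional part of $x$, $\langle x\rangle$ for its representative in $[-1/2,1/2)$, and $\|x\|=|\langle x\rangle|$. We observe

$$Y_t=s(\omega t-\alpha)+\xi_t,\qquad t=1,\dots,n,\tag{2.1}$$

where $(\omega,\alpha)\in(0,1/2)\times\mathbb T$. Lebesgue measure on this set is denoted by $\mathbb L$. The restriction on $\omega$ only removes aliasing.

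ASSUMPTION 1. The real sequence $(\xi_t)$ satisfies

$$\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_{t\le n}\xi_t^2\,\mathbb 1_{|\xi_t|>M}=0,\tag{2.2}$$

$$\sup_{\lambda\in\mathbb T}\Big|\sum_{t\le n}\xi_te(\lambda t)\Big|=o(n).\tag{2.3}$$

We fix $\sigma\ge1$ with $\sigma^2>\limsup n^{-1}\sum_{t\le n}\xi_t^2$. Condition (2.3) says that the noise has no periodic component that could be mistaken for the signal. Random noise is handled one path at a time.

EXAMPLE 1. Let $(\xi_t)$ be stationary, ergodic and centered, with covariance $\gamma$ and a spectral measure without atoms. The ergodic theorem gives (2.2). With van der Corput's inequality it also gives, almost surely,

$$\limsup_n\sup_\lambda\Big|\frac1n\sum_{t\le n}\xi_te(\lambda t)\Big|^2\le\frac1K\sum_{|h|<K}|\gamma(h)|.$$

The right side tends to zero as $K\to\infty$ by Wiener's lemma. Hence the covariance may decay arbitrarily slowly.

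EXAMPLE 2. The same inequality gives (2.3) whenever (2.2) holds and the sample autocovariances at all nonzero lags tend to zero. This covers centered i.i.d. noise of finite variance multiplied by any bounded deterministic sequence. It also covers deterministic sequences such as $\cos(2\pi\sqrt2\,t^2)$.

ASSUMPTION 2. The function $s:\mathbb T\to\mathbb R$ is right-continuous, has bounded variation and has least period one. Its jump function $\Delta(x)=s(x)-s(x-)$ is not identically zero.

Our estimator has three steps and uses no knowledge of $s$ or $\xi$. Put $H=\lceil\log n\rceil$ and

$$\Phi_n(\lambda)=\frac1n\sum_{t\le n}(Y_t-\bar Y)e(-\lambda t).$$

Ties in the first two steps are broken by any measurable rule.

*Step 1.* Let $\tilde\lambda\in[0,1)$ maximize $|\Phi_n|$. Among the integers $0\le j<k\le H$, choose a pair maximizing

$$\sum_{i=1}^H\big|\Phi_n\big(i(\tilde\lambda+j)/k\big)\big|^2-\frac kH,\tag{2.4}$$

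and set $\tilde\omega=\|(\tilde\lambda+j)/k\|$. This is a penalized cumulated periodogram in the spirit of [4].

*Step 2.* For $i\in\mathbb Z/H\mathbb Z$ let $J_i=[i/H,(i+1)/H)\subset\mathbb T$ and $A_i=(H/n)\sum_{t\le n}Y_t\mathbb 1_{\tilde\omega t\in J_i}$. Choose $i$ maximizing $|A_{i+1}-A_{i-1}|$. Let $\tilde x$ be the center of $J_i$, let $\tilde c=(A_{i+1}+A_{i-1})/2$, and let $\tilde\varsigma$ be the sign of $A_{i+1}-A_{i-1}$.

*Step 3.* Over $|\omega'-\tilde\omega|\le1/(nH)$ and $|a|\le2/H$, maximize

$$G_n(\omega',a)=\tilde\varsigma\sum_{t\le n}(Y_t-\tilde c)\,\mathbb 1\{\langle\tilde\omega t-\tilde x\rangle+(\omega'-\tilde\omega)t\ge a\}.$$

The criterion is piecewise constant. We define $\hat\omega_n$ as the midpoint between the infimum and the supremum of the maximizing values of $\omega'$.

THEOREM 1. *Under Assumptions 1 and 2, the error $E_n=n^2|\hat\omega_n-\omega|$ has the following two properties. There is a constant $C$ such that*

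$$\limsup_{n\to\infty}\mathbb L(E_n>R)\le C/R\qquad\text{for all }R>0.\tag{2.5}$$

*For every nondecreasing $\psi\ge1$ with $\sum_n1/(n\psi(n))<\infty$,*

$$E_n=o(\psi(n))\qquad\mathbb L\text{-almost everywhere}.\tag{2.6}$$

We next consider the box waveform

$$s=\mu_0+\delta\,\mathbb 1_{[0,\ell)},\qquad\delta>0,\quad0<\ell<1,\tag{2.7}$$

and put $\mu_1=\mu_0+\delta$ and $\beta=\alpha+\ell$. The box least squares estimator [13] minimizes

$$\sum_{t\le n}\big(Y_t-\mu_0'-(\mu_1'-\mu_0')\mathbb 1_{\omega't\in[\alpha',\beta')}\big)^2\tag{2.8}$$

over all $\omega'\in[0,1/2]$, all arcs $[\alpha',\beta')$ and all $\mu_0'\le\mu_1'$. Let $\hat\omega_n^B$ be the midpoint between the infimum and the supremum of the minimizing frequencies.

THEOREM 2. *Under Assumption 1 and (2.7), properties (2.5) and (2.6) hold for*

$$E_n=\sup\big\{n^2|\omega'-\omega|+n\|\alpha'-\alpha\|+n\|\beta'-\beta\|\big\},$$

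*where the supremum is over all minimizers of (2.8). The constant $C$ depends only on $\sigma$ and $\delta$.*

The next theorem shows that both properties are sharp, even if the waveform is known and there is no noise.

THEOREM 3. *Assume (2.7), fix any sequence $(\xi_t)$, and let $T_n$ be any estimators, possibly depending on $s$ and $\xi$. There is an absolute constant $c>0$ such that*

$$\liminf_{n\to\infty}\mathbb L(n^2|T_n-\omega|>R)\ge c/R\qquad\text{for all }R\ge1.$$

*If $\psi\ge1$ is nondecreasing and $\sum_n1/(n\psi(n))=\infty$, then $\limsup_nn^2|T_n-\omega|/\psi(n)=\infty$ almost everywhere.*

We now describe the limit law. Let $\Lambda$ be a random lattice of covolume one in $\mathbb R^2$, distributed according to the Haar probability measure. Given $\Lambda$, let $\Pi_1$ and $\Pi_2$ be independent uniformly distributed translates of it. Attach to each point $p$ of these sets an independent mark $\eta_p$ with distribution function $F$. For $\Delta\ne0$ with sign $\varsigma$, define

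$$Z_{j,\Delta}(u,v)=\sum_{0\le y<v-ux}\Big(\frac{|\Delta|}2+\varsigma\eta_p\Big)+\sum_{v-ux\le y<0}\Big(\frac{|\Delta|}2-\varsigma\eta_p\Big),$$

where both sums run over the points $p=(x,y)\in\Pi_j$ with $0<x\le1$.

THEOREM 4. *Let $(\xi_t)_{t\in\mathbb Z}$ be stationary, weakly mixing and centered, with finite variance and a continuous marginal distribution function $F$. Let the parameters be random and independent of the noise. Consider either of the following cases.*

(a) *Assumption 2 holds, $|\Delta(\cdot)|$ has a unique maximizer, with jump $\Delta$, and $(\omega,\alpha)$ has a density. Put $T_n=\hat\omega_n$ and $Z=Z_{1,\Delta}(u,v_1)$.*

(b) *The waveform is (2.7) and $(\omega,\alpha,\ell)$ has a density. Put $T_n=\hat\omega_n^B$ and $Z=Z_{1,\delta}(u,v_1)+Z_{2,-\delta}(u,v_2)$.*

*Then the set $\mathcal M$ of minimizers of $Z$ is almost surely nonempty, bounded and convex. If $U$ is the midpoint of its projection on the $u$-axis, then $n^2(T_n-\omega)\to U$ in distribution.*

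The law of $U$ involves only $F$ and the jump. It does not involve the density of the parameters or the dependence of the noise. Weak mixing holds for linear processes with i.i.d. innovations, and for functions of a stationary Gaussian sequence whose covariance tends to zero, however slowly.

COROLLARY 1. *In case* (b), *$c/R\le\mathbb P(|U|\ge R)\le C/R$ for $R\ge1$. In particular $\mathbb E|U|=\infty$.*

REMARK 1. Theorem 2 remains true if the noise equals $\xi_t^1$ when $\omega t\in[\alpha,\beta)$ and $\xi_t^0$ otherwise, where both sequences satisfy Assumption 1. This includes binary labels flipped independently with probability $p<1/2$, the noise considered in [17].

REMARK 2. Continuity of $F$ is used to exclude ties. We do not identify the limit when $F$ has atoms or when the noise is ergodic but not weakly mixing. Theorems 1 and 2 do not need either condition.

We close this section by explaining why dependence has no effect. A change of order $n^{-2}$ in the frequency moves only a bounded number of observations across a jump, namely those whose phase lies within order $1/n$ of it. For most frequencies these observations are of order $n$ apart in time, and their times form a piece of a two-dimensional arithmetic progression. Weakly mixing noise looks independent along most such progressions, which gives the limit law. For the rate much less is needed, because the phases $\omega t-\alpha$ are pairwise independent under Lebesgue measure, whatever the noise.

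**3. Proofs.** We first establish three lemmas and a local inequality. We then prove consistency, and finally the theorems. Constants $C$ may change from line to line. We use the standard results of Weyl and Koksma on uniform distribution [14].

If $(\omega,\alpha)$ is uniform on $\mathbb T^2$, the variables $\omega t-\alpha$ are uniform and pairwise independent. Indeed, for $t\neq t'$ the map $(\omega,\alpha)\mapsto(\omega t-\alpha,\omega t'-\alpha)$ is a surjective endomorphism of $\mathbb T^2$.

LEMMA 1. *Let $V_1,\dots,V_N$ be pairwise independent and uniform on $[0,1)$. Let $z_t$ be real numbers with $\sum_{t\le N}z_t^2\le\sigma^2N$, let $0<r\le1$, and let $1\le K\le N$ be an integer. Outside an event of probability at most $2K^3/(Nr)$,*

$$\Big|\sum_{t\le n}z_t\big(\mathbb 1_{V_t<h(t)}-h(t)^+\big)\Big|\le\frac{14\sigma Nr}{\sqrt K}$$

*for all $n\le N$ and all affine $h$ with $|h|\le r$ on $[0,N]$. The same holds with $V_t\le h(t)$ in place of $V_t<h(t)$.*

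PROOF. Put $\epsilon=\sigma Nr/\sqrt K$. The blocks $T_i=\{t:(i-1)N/K<t\le iN/K\}$ have at most $2N/K$ points each. For $1\le i,j\le K$ let

$$S_{ij}(z)=\sum_{t\in T_i}z_t\big(\mathbb 1\{(j-1)r/K\le V_t<jr/K\}-r/K\big).$$

Pairwise independence gives $\sum_{i,j}\mathbb ES_{ij}(z)^2\le r\sigma^2N$, and likewise for $|z|$. By the Markov and Cauchy–Schwarz inequalities, outside probability $2K^3/(Nr)$ both $\sum|S_{ij}(z)|$ and $\sum|S_{ij}(|z|)|$ are at most $\epsilon$.

Let $g(t)=h(t)^+\mathbb 1_{t\le n}$. Take the tightest bracket $g_-\le g\le g_+$ whose ends are constant on blocks and are multiples of $r/K$. Its width is at most $4r/K$, except on at most one block, where it is at most $r$. Hence

$$\sum|z_t|\big(g_+(t)-g_-(t)\big)\le4r\sigma N/K+r\sigma N\sqrt{2/K}\le6\epsilon.$$

The sum in the lemma is therefore bounded by

$$\Big|\sum z_t(\mathbb 1_{V_t<g_-(t)}-g_-(t))\Big|+\sum|z_t|\mathbb 1_{g_-(t)\le V_t<g_+(t)}+6\epsilon\le\epsilon+7\epsilon+6\epsilon.$$

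Almost surely no $V_t$ is a multiple of $r/K$, so the same bracket serves for the weak inequality. □

The second lemma is a global consequence of the first. Here $\alpha\in[0,1)$, $U_t=\omega t-\alpha$ is a real number, and $\operatorname{var}f$ is the variation of $f$ over a period.

LEMMA 2. *Let $z_t=\xi_t$ or $z_t=1$. For almost every $(\omega,\alpha)$ and all large $n$,*

$$\Big|\sum_{t\le n'}z_te(-bt/k)\Big(f(U_t/k)-\int_0^1f\Big)\Big|\le Cn^{7/8}\operatorname{var}f$$

*for all $n'\le n$, all integers $1\le k\le H$ and $b$, and all $1$-periodic $f$ of bounded variation.*

PROOF. The variables $\{U_t/k\}$ are pairwise independent and uniform when $(\omega,\alpha)$ is uniform on $[0,k)^2$. Apply Lemma 1 to the real and imaginary parts of $z_te(-bt/k)$, with $r=1$, $K=\lceil N^{1/4}\rceil$ and constant $h$. The exceptional set has Lebesgue measure $O(k^2N^{-1/4})$. This is summable over $0\le b<k\le\lceil\log N\rceil$ and $N=2^j$, so the Borel–Cantelli lemma proves the claim for indicators of intervals. A monotone function is an integral of such indicators, and the general case follows by Jordan decomposition. □

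Call a sequence $(\lambda_n)$ *generic* if $n\|q\lambda_n\|\to\infty$ for every $q\ge1$. The discrepancy of the points $\lambda_nt$, $t\le n$, then tends to zero. Let $f_n$ be functions on $\mathbb T$ with uniformly bounded variation that converge in $L^2$ to $f$, and let $S_K$ denote the Fourier partial sum. Koksma's inequality gives

$$\frac1n\sum_{t\le n}|f_n-S_Kf_n|^2(\lambda_nt)\to\|f-S_Kf\|_2^2.\tag{3.1}$$

Every sequence $(\lambda_n)$ has a subsequence that is either generic or such that $n\|q\lambda_n\|$ is bounded for a fixed $q$. In the second case $\lambda_nt$ moves monotonically through a bounded distance along each residue class modulo $q$. For any arcs $I_n$, the set $\{t\le n:\lambda_nt\in I_n\}$ is then a union of boundedly many disjoint progressions of difference $q$. We call this the *rational case*.

LEMMA 3. *Let $(\lambda_n)$ be generic, let $f_n\to f$ be as above and let $\nu_n\in\mathbb T$. Put $M_n=n^{-1}\sum_{t\le n}f_n(\lambda_nt)e(-\nu_nt)$. Every subsequence has a further subsequence along which either $M_n\to0$, or, for some $m\in\mathbb Z$ and $u\in\mathbb R$,*

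$$n\langle m\lambda_n-\nu_n\rangle\to u\qquad\text{and}\qquad M_n\to\hat f(m)\int_0^1e(ux)\,dx.$$

PROOF. Let $D_n(x)=n^{-1}\sum_{t\le n}e(xt)$, so that $|D_n(x)|\le1/(2n\|x\|)$. By (3.1), $M_n$ differs from $\sum_{|m|\le K}\hat f_n(m)D_n(m\lambda_n-\nu_n)$ by at most $\|f-S_Kf\|_2+o(1)$. Extract a subsequence along which each $n\langle m\lambda_n-\nu_n\rangle$ converges in $[-\infty,\infty]$. By genericity at most one limit is finite. Let $n\to\infty$ and then $K\to\infty$. □

We come to the local inequality. Fix $x\in\mathbb T$ and put $V_t=\langle\omega t-\alpha-x\rangle$. For affine $h$ let $|h|_n=\max_{[0,n]}|h|$ and

$$W^+=\{1\le t\le n:0\le V_t<h(t)\},\qquad W^-=\{1\le t\le n:h(t)\le V_t<0\}.$$

For $\kappa>0$ define

$$Q_n^x(h)=\kappa\big(\#W^++\#W^-\big)-\Big|\sum_{t\in W^+}\xi_t\Big|-\Big|\sum_{t\in W^-}\xi_t\Big|.$$

PROPOSITION 1. *Under Assumption 1 there are $C=C(\sigma,\kappa)$ and $N_0$ with the following property. If $N\ge N_0$ and $0<R\le N$, then outside a set of $\mathbb L$-measure at most $C/R$,*

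$$Q_n^x(h)\ge\frac\kappa{20}\big(N|h|_n-R\big)\tag{3.2}$$

*for all $N/2\le n\le N$ and all affine $h$ with $|h|_n\le1/12$.*

PROOF. Apply Lemma 1 to the two sequences $\{\pm(\omega t-\alpha-x)\}$, with $z=\xi$ and with $z=1$, for every radius $r=2^jR/N\le1$, $j\ge0$. The exceptional sets have total measure at most $16K^3/R$. We also discard the null set where some $V_t$ vanishes.

Given $n$ and $h$, let $r$ be the smallest of these radii with $r\ge3|h|_n$. Then $|h|\le r$ on $[0,N]$ and $Nr\le6N|h|_n+R$.

An affine function satisfies $\int_0^n|h|\ge n|h|_n/4$. Hence $\sum_{t\le n}|h(t)|\ge N|h|_n/10$ for $N\ge80$. The functions $h^+$ and $h^-$ are monotone, so summation by parts gives

$$\Big|\sum_{t\le n}\xi_th(t)^\pm\Big|\le2r\max_{n'\le N}\Big|\sum_{t\le n'}\xi_t\Big|=r\,o(N),$$

by (2.3). Combining these bounds with Lemma 1, we get

$$Q_n^x(h)\ge\frac{\kappa N|h|_n}{10}-Nr\Big(\frac{28\sigma(\kappa+1)}{\sqrt K}+o(1)\Big).$$

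Choose $K$, and then $N_0$, so that the last bracket is at most $\kappa/120$. This gives (3.2). □

3.1. *Consistency proofs.* Let $X$ be the finite set of points where $|\Delta(\cdot)|$ takes its maximum $\Delta^*$.

PROPOSITION 2. *Under Assumptions 1 and 2, for almost every $(\omega,\alpha)$ we have $n|\tilde\omega-\omega|=O(n^{-1/20})$. Moreover, there are $x_n\in X$ such that, for large $n$,*

$$\|\alpha+x_n-\tilde x\|\le1/H,\qquad\tilde\varsigma=\operatorname{sgn}\Delta(x_n),\qquad\tilde c=\tfrac12\big(s(x_n)+s(x_n-)\big)+o(1).$$

PROOF. Take $\omega$ irrational and $(\omega,\alpha)$ as in Lemma 2. Let $\lambda=(a\omega+b)/k$, with integers $0<|a|\le CH$, $1\le k\le H$ and $b$. Then

$$e(-\lambda t)=e(-a\alpha/k)\,e(-aU_t/k)\,e(-bt/k).$$

Apply Lemma 2 to $s(kx)e(-ax)$ and to $e(-ax)$. Uniformly in $n'\le n$, this gives

$$\sum_{t\le n'}(Y_t-\bar Y)e(-\lambda t)=n'g(\lambda)+O(Hn^{7/8}),\tag{3.3}$$

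where $|g(\lambda)|=|\hat s(a/k)|$ if $k$ divides both $a$ and $b$, and $g(\lambda)=0$ otherwise.

*The periodogram.* By (3.3), $\liminf|\Phi_n(\tilde\lambda)|\ge\max_{m\ne0}|\hat s(m)|>0$. Use (2.3) and Lemma 3, with $\lambda_n=\omega$, $\nu_n=\tilde\lambda$ and $f=s(\cdot-\alpha)-\hat s(0)$. The integral in that lemma has modulus less than one unless $u=0$. Therefore

$$\tilde\lambda=m_n\omega+p_n+\epsilon_n,\qquad n\epsilon_n\to0,$$

where $p_n\in\mathbb Z$ and $m_n$ is one of the finitely many nonzero maximizers of $|\hat s|$. Summation by parts in (3.3) gives

$$|\Phi_n(\tilde\lambda)|=|\hat s(m_n)|\,|D_n(\epsilon_n)|+O(Hn^{-1/8}).$$

We have $|\Phi_n(\tilde\lambda)|\ge|\Phi_n(m_n\omega)|$, and $|D_n(x)|\le1-c(nx)^2$ for $|x|\le1/n$. It follows that $n\epsilon_n=O(n^{-1/20})$.

*The fundamental frequency.* For a candidate $(j,k)$ put $\nu=(m_n\omega+p_n+j)/k$. The integers $i$ with $i\nu\in\mathbb Z\omega+\mathbb Z$ form a group $d\mathbb Z$ with $d\ge1$. We have $d\nu\equiv m\omega$ modulo one, where $m=dm_n/k\ne0$. The function $\Phi_n$ is $Cn$-Lipschitz, so (3.3) shows that the score (2.4) equals

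$$\sum_{1\le i\le H/d}|\hat s(mi)|^2-\frac kH+o(1/H),$$

uniformly over the candidates. There is a candidate with $k=|m_n|$ and $\nu\equiv\pm\omega$. It has $d=|m|=1$, and its score tends to $\mathcal E=\sum_{i\ge1}|\hat s(i)|^2$.

Since $s$ has least period one, $\sum_{i\ge1}|\hat s(mi)|^2<\mathcal E$ for each $|m|\ge2$, and this sum tends to zero as $|m|\to\infty$. So all candidates with $|m|\ge2$ lose for large $n$. A candidate with $|m|=1$ and $d\ge2$ has $k=d|m_n|\ge|m_n|+1$, and it loses through the penalty. Thus the winner has $\nu\equiv\pm\omega$, and $|\tilde\omega-\omega|\le|\epsilon_n|$.

*The jump.* Replacing $\tilde\omega$ by $\omega$ in $A_i$ affects only those $t$ for which $\omega t$ is within $O(n^{-1/20})$ of an end of $J_i$. By Lemma 2 there are $O(n^{19/20})$ of them, so by the Cauchy–Schwarz inequality $A_i$ changes by $O(Hn^{-1/40})$. Lemma 2 and (2.3) then give

$$A_i=H\int_{J_i}s(x-\alpha)\,dx+o(1),$$

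uniformly in $i$. Considering the bin that contains a point of $\alpha+X$, we find $\max_i|A_{i+1}-A_{i-1}|\ge\Delta^*-o(1)$.

Now take a subsequence along which $\tilde x\to\alpha+x$. For the selected bin,

$$A_{i\pm1}=s(x-)+w_\pm\Delta(x)+o(1),$$

where $w_\pm$ is the fraction of $J_{i\pm1}$ lying to the right of $\alpha+x$. Since $0\le w_-\le w_+\le1$, we must have $x\in X$, $w_-\to0$ and $w_+\to1$. The remaining assertions follow. □

PROPOSITION 3. *Assume Assumption 1 and (2.7), and let $\omega$ be irrational. Every sequence of minimizers of (2.8) satisfies $n(\omega'-\omega)\to0$, $\alpha'\to\alpha$, $\beta'\to\beta$ and $\mu_j'\to\mu_j$.*

PROOF. Let $\mathcal B_n$ be the family of nonempty sets $\{t\le n:\lambda t\in I\}$, where $\lambda\in\mathbb T$ and $I$ is an arc or the whole circle. We claim that

$$\max_{B\in\mathcal B_n}\Big|\sum_{t\in B}\xi_t\Big|=o(n).$$

Pass to a subsequence along which the maximizing arcs converge. If the maximizing frequencies are generic, the claim follows from (2.3), (3.1) and the Cauchy–Schwarz inequality. In the rational case it follows from (2.3), which makes the sums over all progressions in $\{1,\dots,n\}$ uniformly $o(n)$. For sets with $\#B\le\epsilon n$ we may use the Cauchy–Schwarz inequality and (2.2) instead. Letting $\epsilon\to0$, we obtain

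$$\rho_n:=\max_{B\in\mathcal B_n}(n\,\#B)^{-1/2}\Big|\sum_{t\in B}\xi_t\Big|\to0.$$

Let $\mathbf m$ and $\mathbf m'$ be the true and fitted mean vectors. Let $(\cdot,\cdot)_n$ be the empirical inner product and $\|\cdot\|_{2,n}$ its norm. Minimality gives

$$\|\mathbf m'-\mathbf m\|_{2,n}^2\le2(\xi,\mathbf m'-\mathbf m)_n\le4\rho_n\big(\|\mathbf m'\|_{2,n}+\|\mathbf m\|_{2,n}\big),$$

so $\|\mathbf m'-\mathbf m\|_{2,n}\to0$. Let $I$ and $I'$ be the true and fitted arcs, and $B$ and $B'$ the corresponding sets of times. Since $\#B/n\to\ell\in(0,1)$, we conclude that $\mu_j'\to\mu_j$ and $\#(B\triangle B')=o(n)$. In particular,

$$\frac1n\sum_{t\in B'}e(-\omega t)\to\hat{\mathbb 1}_I(1),\qquad|\hat{\mathbb 1}_I(1)|=\frac{\sin\pi\ell}\pi>0.\tag{3.4}$$

Sums of $e(-\omega t)$ over progressions of a fixed difference are bounded. So (3.4) excludes the rational case along every subsequence, and the fitted frequencies are generic. Along a subsequence, $I'$ converges to an arc $I''$, whose length is $\ell$ by equidistribution. Lemma 3 yields $m$ and $u$ with

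$$n\langle m\omega'-\omega\rangle\to u,\qquad\hat{\mathbb 1}_I(1)=\hat{\mathbb 1}_{I''}(m)\int_0^1e(ux)\,dx.$$

The values $m=0$ and $m=-1$ are impossible, because $\omega\in(0,1/2)$ and $\omega'\in[0,1/2]$. So are the values $|m|\ge2$, because then $|\sin\pi m\ell|<|m|\sin\pi\ell$. Hence $m=1$, $u=0$ and $I''=I$. □

3.2. *Proof of Theorem* 1. Suppose that the conclusions of Proposition 2 hold and that $n$ is large. Put $a_0=\langle\alpha+x_n-\tilde x\rangle$. Then $(\omega,a_0)$ is admissible in Step 3. For any admissible $(\omega',a)$ let

$$h(t)=a-a_0-(\omega'-\omega)t,\qquad|h|_n\le5/H.$$

The indicator in $G_n(\omega',a)$ is that of $V_t'\ge h(t)$, where $V_t'=\langle\tilde\omega t-\tilde x\rangle+(\omega-\tilde\omega)t-a_0$. This number is congruent to $V_t=\langle\omega t-\alpha-x_n\rangle$, and the two are equal whenever either is less than $1/4$ in modulus. Therefore

$$G_n(\omega,a_0)-G_n(\omega',a)=\tilde\varsigma\sum_{t\in W^+}(Y_t-\tilde c)-\tilde\varsigma\sum_{t\in W^-}(Y_t-\tilde c).\tag{3.5}$$

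Each summand, with its sign, equals $\Delta^*/2\pm\xi_t+o(1)$, uniformly in $t$. The sign of $\xi_t$ is constant on each of the two sets. Hence (3.5) is at least $Q_n^{x_n}(h)$ with $\kappa=\Delta^*/4$.

At a maximizer, (3.5) is nonpositive. If (3.2) holds for all $x\in X$, then $N|h|_n\le R$, and so

$$E_n\le2R,$$

because $n|\omega'-\omega|\le2|h|_n$. Taking $N=n$ proves (2.5).

For (2.6), fix $\epsilon>0$ and take $N=2^j$ and $R_j=\min(\epsilon\psi(2^{j-1}),2^j)$. Then $\sum1/R_j<\infty$. By the Borel–Cantelli lemma, $E_n\le2\epsilon\psi(n)$ for all large $n$, almost everywhere. □

3.3. *Proof of Theorem* 2. For a minimizer, put $c'=(\mu_0'+\mu_1')/2$ and

$$h_1(t)=\langle\alpha'-\alpha\rangle-(\omega'-\omega)t,\qquad h_2(t)=\langle\beta'-\beta\rangle-(\omega'-\omega)t.$$

By Proposition 3, $|h_j|_n\to0$ and $c'\to\mu_0+\delta/2$, uniformly over the minimizers. Let $W_1^\pm$ and $W_2^\pm$ be the sets attached to $(x,h)=(0,h_1)$ and $(\ell,h_2)$. For large $n$ we have the disjoint unions

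$$B\setminus B'=W_1^+\cup W_2^-,\qquad B'\setminus B=W_1^-\cup W_2^+.$$

With the levels held at $\mu_0'$ and $\mu_1'$, replacing $B$ by $B'$ increases (2.8) by $2(\mu_1'-\mu_0')$ times

$$\sum_{t\in B\setminus B'}(Y_t-c')-\sum_{t\in B'\setminus B}(Y_t-c')\ \ge\ Q_n^0(h_1)+Q_n^\ell(h_2),\tag{3.6}$$

where $\kappa=\delta/4$. The left side is nonpositive. When (3.2) holds at both jumps we get $N(|h_1|_n+|h_2|_n)\le2R$, so $E_n\le6R$. We conclude as in Section 3.2.

For Remark 1, the actual noise satisfies Assumption 1 whenever $\omega$ is irrational, by (3.1) applied to $\mathbb 1_I$. So Proposition 3 is unchanged. Each of the four sets $W_j^\pm$ involves only one of the two noise sequences, and the proof of Proposition 1 treats the sets separately. □

3.4. *Proof of Theorem* 3. Call $\alpha$ *good for $q$* if $\|q\alpha\|>1/8$ and $\|q(\alpha+\ell)\|>1/8$. Such $\alpha$ have measure at least $1/2$. Let $J$ be the interval $|\omega-p/q|\le1/(16qn)$. If $\alpha$ is good for $q$, then as $\omega$ ranges over $J$ no phase $\omega t$, $t\le n$, crosses $\alpha$ or $\alpha+\ell$. The data, and hence $T_n$, are constant on $J$. Consequently,

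$$|T_n-\omega|>\frac1{32qn}\qquad\text{on at least half of }J.\tag{3.7}$$

For reduced fractions $p/q\in(0,1/2)$ with $3\le q\le n/(32R)$, these intervals are disjoint and lie in $(0,1/2)$. With $\varphi$ denoting Euler's function, we obtain

$$\mathbb L(n^2|T_n-\omega|>R)\ge\sum_{3\le q\le n/(32R)}\frac{\varphi(q)}{64qn}\longrightarrow\frac3{1024\pi^2R}.$$

For the second assertion, suppose that for some $A\ge1$ and $n_0$ the set

$$S=\{(\omega,\alpha):n^2|T_n-\omega|\le A\psi(n)\text{ for all }n\ge n_0\}$$

has positive measure. Put $n_q=\lceil32Aq\psi(q^2)\rceil$. This sequence is nondecreasing, and $\sum1/n_q=\infty$ by condensation. By Khinchin's theorem [9], for almost every $\omega$ there are infinitely many $q$ with

$$q^{-2}<\|q\omega\|\le1/(16n_q).$$

For these $q$ we have $n_q\le q^2$, and hence $A\psi(n_q)/n_q^2\le1/(32qn_q)$.

Choose a subsequence of these $q$ along which $q\ell$ converges in $\mathbb T$. By Weyl's metric theorem, $q\alpha$ is equidistributed along it for almost every $\alpha$. So almost every $\alpha$ is good for infinitely many of them. By (3.7), almost every $(\omega,\alpha)$ is such that $\omega$ lies in arbitrarily short intervals of which the section $S_\alpha$ occupies at most half. This contradicts Lebesgue's density theorem. □

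3.5. *Proof of Theorem* 4. We need the following several-parameter form of Furstenberg's theorem [3]. We include its short proof.

LEMMA 4. *Let $(\xi_t)$ be stationary and weakly mixing. Let $l_1,\dots,l_r:\mathbb Z^D\to\mathbb Z$ be distinct nonzero linear forms and let $f_i$ be bounded real functions. Then the average over $\mathbf k\in[-n,n]^D\cap\mathbb Z^D$ of*

$$\Big|\mathbb E\prod_if_i(\xi_{l_i(\mathbf k)})-\prod_i\mathbb Ef_i(\xi_0)\Big|^2$$

*tends to zero.*

PROOF. Let $T$ be an invertible weakly mixing transformation and let $g_i$ be bounded and real. We show by induction on $r$ that the average of $u_{\mathbf k}=\prod_ig_i\circ T^{l_i(\mathbf k)}$ converges in $L^2$ to $\prod_i\int g_i$. The case $r=0$ is trivial. By the induction hypothesis we may assume $\int g_1=0$.

Let $\mathbf h$ and $\mathbf h'$ be independent and uniform on $[-M,M]^D\cap\mathbb Z^D$. By van der Corput's inequality, the upper limit of the squared norm of the average is at most

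$$\mathbb E_{\mathbf h,\mathbf h'}\lim_n\operatorname{avg}_{\mathbf k}\int u_{\mathbf k+\mathbf h}u_{\mathbf k+\mathbf h'}.$$

Compose the integrand with $T^{-l_r(\mathbf k)}$ and use the induction hypothesis for the forms $l_i-l_r$, $i<r$. The inner limit equals $\prod_i\int g_i\cdot g_i\circ T^{l_i(\mathbf h-\mathbf h')}$. Its modulus is at most $C|\gamma(l_1(\mathbf h-\mathbf h'))|$, where $\gamma(m)=\int g_1\cdot g_1\circ T^m$.

The variable $l_1(\mathbf h-\mathbf h')$ is $O(M)$ and takes each value with probability at most $1/(2M+1)$. Weak mixing therefore makes the expectation tend to zero as $M\to\infty$. This completes the induction. Apply the result to the shift $T$ and to $T\times T$, which is also weakly mixing, and expand the square. □

In case (a) let $d=1$ and $\alpha_1=\alpha+x$, where $X=\{x\}$. In case (b) let $d=2$, $\alpha_1=\alpha$ and $\alpha_2=\beta$. In both cases $(\omega,\alpha_1,\dots,\alpha_d)$ has a density. By Example 1, Assumption 1 holds almost surely, with a nonrandom $\sigma$.

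*The lattices.* Define

$$\Lambda_n=\{(t/n,\,n(\omega t-m)):t,m\in\mathbb Z\},\qquad\Pi_{n,j}=\Lambda_n-(0,n\alpha_j),$$

and mark each point of $\Pi_{n,j}$ with abscissa $t/n$ by $\xi_t$. We use the equidistribution of expanding horocycles in the following form [16, Section 5]: if $\omega$ has a density, then $\Lambda_n$ converges in distribution to $\Lambda$.

Choose a positively oriented basis of each lattice by a measurable rule that is continuous at almost every lattice. Then the basis

$$b_{n,i}=(q_i/n,\,n(\omega q_i-m_i)),\qquad i=1,2,$$

converges in distribution to the basis $(b_1,b_2)$ of $\Lambda$. Its determinant is $q_2m_1-q_1m_2=1$, and so $(0,-n\alpha_j)=\alpha_j(q_2b_{n,1}-q_1b_{n,2})$. In this basis the translation is given by

$$\tau_{n,j}=(\{q_2\alpha_j\},\{-q_1\alpha_j\}).$$

Given $\omega$, each nontrivial Fourier coefficient of $(\tau_{n,j})_{j\le d}$ is a Fourier coefficient of the conditional density of $(\alpha_j)_{j\le d}$. The corresponding frequency has a component that is a fixed nonzero integer combination of $q_1$ and $q_2$. This component diverges in probability, since $\Lambda$ almost surely has no nonzero vertical vector. By the Riemann–Lebesgue lemma, the $\tau_{n,j}$ converge jointly with the basis to independent uniform vectors that are independent of the basis.

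*The marks.* Label by $(j,z)$, $z\in\mathbb Z^2$, the point of $\Pi_{n,j}$ with coordinates $z+\tau_{n,j}$ in the basis. Its time is $k_j+z_1q_1+z_2q_2$, where $k_j$ is the time of the point $(j,0)$. Different labels give distinct nonzero linear forms in $\mathbf k=(q_1,q_2,k_1,\dots,k_d)$.

Restrict to the event that all coordinates of the basis are at most $A$ in modulus. Its probability is close to one for large $A$. On this event $\mathbf k\in[-2An,2An]^{d+2}$, and the determinant forces $\max|q_i|\ge n/(2A)$. Suppose that $q_1$ attains the maximum, the other case being symmetric.

The value of $\mathbf k$ determines $m_1$ modulo $q_1$. It therefore confines $\omega$ to an arc of length at most $2A/(n|q_1|)\le4A^2/n^2$. Given $\omega$, it confines each $\alpha_j$ to an arc of length $4A/n$. Thus each value of $\mathbf k$ corresponds to a set of parameters of Lebesgue measure $O(n^{-d-2})$. By absolute continuity, any set of $o(n^{d+2})$ values has probability tending to zero.

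Lemma 4 now shows that, conditionally on the parameters, the law of any finite family of marks converges in probability to the product of copies of $F$. Hence the bases, translations and marks converge jointly in distribution to those that define $Z$.

*The minimizers.* By Skorokhod's theorem, we may realize a copy of the parameters and the noise for each $n$ on one probability space, so that this convergence is almost sure. It suffices to argue along subsequences. We may therefore also assume that the conclusions of Proposition 2, or of Proposition 3, hold almost surely on this space.

Use local coordinates $\vartheta=(u,v_1,\dots,v_d)$, defined by $nh_j(t)=v_j-ut/n$, where $h_1=h$ in case (a). In particular $\omega'=\omega+u/n^2$. Call the set of labels occurring in the sums that define $Z(\vartheta)$ the *pattern* of $\vartheta$. Define patterns for $(\Pi_{n,j})$ in the same way. Let $L_n(\vartheta)$ be the left side of (3.5) or (3.6), where in (3.6) $c'$ may be the level of any minimizer. On bounded sets, $L_n$ is a sum over the pattern of terms that converge to the corresponding terms of $Z$, uniformly in the choice of $c'$.

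The labelled set $\Pi_{n,j}$ is the image of $\Pi_j$ under an affine map that tends to the identity, and the linear part of this map does not depend on $j$. These maps carry the parallel lines $y=v_j-ux$ to parallel lines. They thus induce maps $\vartheta\mapsto\Psi_n(\vartheta)$ which, together with their inverses, converge to the identity uniformly on bounded sets.

Almost surely no point of $\Pi_j$ lies on $x=0$, $x=1$ or $y=0$. Hence, on any bounded set and for large $n$, the pattern of $\Psi_n(\vartheta)$ is exactly the limiting pattern of $\vartheta$. It follows that

$$L_n\circ\Psi_n\to Z\qquad\text{uniformly on bounded sets}.\tag{3.8}$$

By Proposition 1 with $N=n$ and absolute continuity, (3.2) holds at all $d$ jumps with probability at least $1-\epsilon(R)-o(1)$, where $\epsilon(R)\to0$ as $R\to\infty$. With probability at least $1-\epsilon(R)$ it therefore holds for infinitely many $n$. On that event, (3.5), (3.6) and (3.8) give

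$$Z(\vartheta)\ge\frac\kappa{20}\Big(\sum_{j\le d}\max(|v_j|,|v_j-u|)-dR\Big)\qquad\text{for all }\vartheta.$$

So $Z$ tends to infinity at infinity, almost surely. Only finitely many patterns occur on a bounded set. Since $F$ is continuous, distinct patterns almost surely give distinct values of $Z$. The minimum is thus attained at a single pattern. The set $\mathcal M$ of points with this pattern is nonempty and bounded, and it is an intersection of half-spaces.

By Sections 3.2 and 3.3, the rescaled optimizers of the sample criterion are bounded in probability. Each of them minimizes $L_n$, with its own level $c'$ in case (b). By (3.8), with probability tending to one they all have the optimal pattern. Conversely, every point with that pattern divides the observations in the same way and is an optimizer. The rescaled set of optimizers therefore equals $\Psi_n(\mathcal M)$ with probability tending to one. Since $\Psi_n$ tends to the identity, $n^2(T_n-\omega)\to U$ in probability on this space. □

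To obtain Corollary 1, take $(\omega,\alpha,\ell)$ uniform. Integrate the bounds of Theorems 2 and 3 over $\ell$ and the noise, using Fatou's lemma, and apply the portmanteau theorem.
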